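\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bicut}{$k$\textsc{-Bicut}}
\newcommand{\reach}{$k$\textsc{-Reach-Cut}}
\newcommand{\lin}{\textsc{Linear} $k$\textsc{-Cut}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\subseteq}
\newcommand{\m}{\mathcal}

\title{\bf Optimal Exponents and an Approximation Scheme\\ for Directed $k$-Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \bicut{} problem, we delete arcs of least total weight from a digraph so that some $k$ vertices become mutually unreachable. In \reach, we ask instead for $k$ sink components. Problems of this kind were only recently shown to be polynomial for fixed $k$, with a runtime of $n^{O(k^3)}$.

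We solve \bicut{} in time $n^{O(k)}$ and \reach{} in time $n^{k+O(1)}$. Under the Exponential Time Hypothesis, both exponents are optimal up to a constant factor. When $k$ is part of the input, we give a polynomial-time approximation scheme for \reach, and show that it cannot be made efficient unless $\mathrm{FPT}=\mathrm{W}[1]$. We also get an $n^{O(k^2)}$-time algorithm for cutting a digraph into $k$ strong components.
\end{abstract}

\section{Introduction}

The $k$\textsc{-Cut} problem asks for the cheapest way to break an undirected graph into $k$ components. It has several directed counterparts. In each one we delete a minimum-weight set of arcs, and no terminals are prescribed.
\begin{itemize}
\item In \bicut, some $k$ vertices must become pairwise unreachable in both directions. This is the global version of \textsc{Directed Multiway Cut}.
\item In \reach, there must be $k$ vertices such that no vertex is reachable from two of them. Equivalently, the digraph must have at least $k$ sink components. (The problem is often stated with all arcs reversed.)
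\item In \lin, the digraph must have at least $k$ strong components.
\end{itemize}

Guessing the $k$ vertices does not suffice, since the fixed-terminal version of \bicut{} is NP-hard already for $k=2$. B\'erczi, Chandrasekaran, Kir\'aly, Lee and Xu~\cite{BCKLX} gave a $(2-1/448)$-approximation for the global problem with $k=2$, and left its complexity open. A recent preprint~\cite{Posets} shows that these problems are polynomial for fixed $k$. Its runtime for global directed multicut on $k$ terminals, which includes \bicut{} and \lin, is $O(m)+n^{O(k^3)}$.

For undirected graphs, the exponent of $n$ went from quadratic in $k$~\cite{GH} to linear in $k$~\cite{KS,Thorup}. Is a linear exponent also the right answer for digraphs? Our first result says that for \bicut{} it is.

\begin{theorem}[Faster Exact Algorithm]\label{thm:bicut}
There is a deterministic algorithm for \bicut{} with runtime $n^{O(k)}$.
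\end{theorem}

The same structural theorem also improves the exponent for strong components.

\begin{theorem}[Strong Components]\label{thm:lin}
There is a deterministic algorithm for \lin{} with runtime $n^{O(k^2)}$.
\end{theorem}

\paragraph{Approximation algorithms.}
All these runtimes are superpolynomial once $k$ grows. Undirected $k$\textsc{-Cut} then has no $(2-\e)$-approximation, assuming the Small Set Expansion Hypothesis~\cite{Man}. We show that \reach{} behaves very differently. We know of no earlier approximation scheme for it.

\begin{theorem}[Approximation Scheme]\label{thm:ptas}
For every $\e\in(0,1/2]$, there is a deterministic $(1+\e)$-approximation algorithm for \reach{} with runtime $n^{O(\e^{-1}\log(1/\e))}$, where the exponent does not depend on $k$. The problem can be solved exactly in time $n^{k+O(1)}$.
\end{theorem}

\paragraph{Limitations.}
Theorems~\ref{thm:bicut} and~\ref{thm:ptas} have the right form.

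\begin{claim}[Lower Bounds]\label{clm:lb}
Assuming the Exponential Time Hypothesis (ETH), neither \bicut{} nor \reach{} can be solved in time $f(k)\,n^{o(k)}$. When $k$ is part of the input, \reach{} is NP-hard, and has no $(1+\e)$-approximation in time $f(\e)\,n^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{claim}

We do not settle the exponent of \lin, which now lies between $\Omega(k)$ and $O(k^2)$. Nor do we improve on~\cite{Posets} for arbitrary demand graphs. The constant in the exponent of Theorem~\ref{thm:bicut} is about $300$, and we have not tried to reduce it.

\subsection{Our Techniques}

We start from the approach of Gupta, Lee and Li~\cite{GLL} to undirected $k$\textsc{-Cut}. They pass to a \emph{tight} tree, in which every optimal part is connected, and exploit its structure in two ways. A small net of \emph{important nodes} leaves only light pieces, and a \emph{balanced separator} of logarithmic size splits the solution at any prescribed count. We carry these ideas over to digraphs. We do not use their matrix multiplication step.

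\paragraph{Tight trees.}
Thorup's tree packing is not available in digraphs. In its place we use a tree from the source location literature~\cite{Ito,BBF}, in which every set that is cheaper than all of its subsets is connected. For \reach{} this tree is already tight, and the exact algorithm follows at once.

\paragraph{Important nodes.}
Our main tool is a directed version of the net (Theorem~\ref{thm:net}). Suppose that all cuts have value at least $\rho$, and that the vertices carry total weight $C\rho$. Then $O(C)$ vertices can be chosen so that every set avoiding them has a cut at least twice its weight. This linear bound is what makes the exponent linear in $k$.

\paragraph{Exact algorithm.}
An optimal \bicut{} has a bottom $L$, a middle $M$ containing the $k$ chosen vertices, and a top $H$. As in the split-and-merge argument of~\cite{GLL}, we compare it with solutions that merge old parts and split off new ones. This shows that one of $L$ and $H$ is a minimum cut up to an error of $O(k\rho)$, where $\rho$ is the price of a new part. The net removes the effect of this error, so $O(k)$ guessed vertices separate that side from $M$. One more minimum cut finishes the job.

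\paragraph{Approximation scheme.}
On a tight tree, the Lagrangian relaxation of \reach{} can be solved by dynamic programming. Guessing a net of important nodes forces the Lagrange multiplier to be small. We then splice two Lagrangian solutions along a balanced separator, and lose only logarithmically many parts.

\subsection{Related Work}

\paragraph{Exact algorithms.}
Recovering a part of an optimal cut as a minimum cut between a few guessed vertices goes back to Goldschmidt and Hochbaum~\cite{GH}. Chandrasekaran and Chekuri~\cite{CC} extended this idea to hypergraphs. For recent progress on undirected $k$\textsc{-Cut}, see~\cite{GHLL,LV}.

The closest work to ours is~\cite{Posets}, which deserves the credit for polynomiality at fixed $k$. We use none of its results and have not compared the proofs. What we claim as new in Section~\ref{sec:exact} is the size of the exponent.

\paragraph{Directed cuts.}
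The case $k=2$ of \reach{} is the \emph{double cut} problem. Bern\'ath and Pap~\cite{BP} studied it in connection with blocking arborescences, and also used the tree of~\cite{BBF}. Corollary~\ref{cor:konig} below is a form of the min-max theorem of Ito et al.~\cite{Ito}. Lemma~\ref{lem:center} is in the spirit of Mader's theorem that a digraph of large out-degree has a well-connected pair of vertices.

\subsection{Preliminaries}

The input is a digraph $G=(V,E,w)$ with nonnegative integer weights and $n\ge k\ge2$ vertices. Runtimes hide a polynomial in the bit length of the weights. For disjoint $X,Y\s V$, let $d(X,Y)$ be the weight of the arcs from $X$ to $Y$, and let $d(X):=d(X,V-X)$. For a vector $y$, let $y(X):=\sum_{v\in X}y(v)$.

The function $d$ is submodular. Minimizing a submodular function over some of its variables leaves a submodular function of the others. A cut function plus a modular function can be minimized by one minimum cut computation, even under constraints $v\in X$, $v\notin X$ and $u\in X\Rightarrow v\in X$. We use the following form of Edmonds' min-max theorem.

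\begin{theorem}[\cite{Edmonds}]\label{thm:edmonds}
Let $h$ be submodular on $U$, with $h(\emptyset)=0$ and $h\ge-\gamma$. Then there is $y\in\mathbb R_{\ge0}^U$ with $y(U)\le\gamma$ and $h(N)\ge-y(N)$ for all $N\s U$.
\end{theorem}

In a rooted tree, $T_v$ consists of $v$ and its descendants. A \emph{subtree} is any nonempty connected vertex set, and its \emph{top} is its vertex closest to the root.

\section{Tight Trees and Important Nodes}\label{sec:net}

\subsection{A Tight Tree}

A nonempty set $N$ is \emph{solid} if $d(N')>d(N)$ for every nonempty $N'\subsetneq N$.

\begin{theorem}[\cite{BBF}]\label{thm:tree}
For every digraph with nonnegative arc weights, there is a tree $T$ on its vertices in which every solid set is a subtree. Such a tree can be found in polynomial time.
\end{theorem}

The edges of $T$ need not be arcs of the digraph.

\begin{corollary}\label{cor:konig}
Fix $M\s V$ and $\theta>0$, and consider the nonempty sets $N\s M$ with $d(N)<\theta$. If at most $p$ of them are pairwise disjoint, then some $p$ or fewer vertices of $M$ hit all of them.
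\end{corollary}

\begin{proof}
The minimal such sets are solid, so they are subtrees of $T$. Root $T$ and take one whose top is deepest. Every other one that meets it contains this top. Select the top, discard the sets containing it, and repeat. The sets taken are pairwise disjoint.
\end{proof}

\subsection{Important Nodes}

\begin{theorem}[Important Nodes]\label{thm:net}
Let $U$ be a vertex set in a weighted digraph with cut function $\out(\cdot)$. Let $K_0\s U$ and $\rho>0$ be such that $\out(N)\ge\rho$ for every nonempty $N\s U-K_0$. Then for every $y\in\mathbb R^U_{\ge0}$, there is a set $K$ with $K_0\s K\s U$ and $|K-K_0|\le24\,y(U)/\rho$ such that
\[ \out(N)\ge 2y(N)\qquad\text{for all }N\s U-K. \]
\end{theorem}

We first show that every digraph has a cheap set that drains into a single vertex.

\begin{lemma}\label{lem:center}
Let $r$ be nonnegative arc weights on a nonempty vertex set $N$, and let $\theta>0$. There are $S\s N$ and $v\in S$ such that $r(S,N-S)\le\theta$, and $r(S',S-S')\ge\theta/2$ for every nonempty $S'\s S-v$.
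\end{lemma}

\begin{proof}
Let $S$ be a minimal nonempty set with $r(S,N-S)\le\theta$. It exists because $N$ qualifies. Call a nonempty $S'\s S$ \emph{weak} if $r(S',S-S')<\theta/2$. By minimality, a weak $S'\ne S$ has $r(S',N-S')>\theta$, and hence $r(S',N-S)>\theta/2$. So no two weak sets are disjoint. Corollary~\ref{cor:konig}, applied to the digraph induced on $S$, gives a vertex $v$ that lies in all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Give each $v\in U$ a supply of $3y(v)$. We maintain a set $K$, initially $K_0$, and a flow that respects the arc weights, initially zero. Each $v\in U-K$ has net outflow $x(v)\in[0,3y(v)]$ and unused supply $u(v):=3y(v)-x(v)$. Let $r$ denote the residual capacities, and write $\overline N$ for the complement of $N$ in the whole digraph. Then
\begin{equation}\label{eq:res}
\out(N)=x(N)+r(N,\overline N)\qquad\text{for all }N\s U-K.
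\end{equation}

Suppose the residual digraph induced on $U-K$ can carry $\rho/8$ units of unused supply to a single vertex $v$, counting the supply at $v$ itself. Then we push this flow and add $v$ to $K$. Each such step lowers $u(U-K)$ by at least $\rho/8$, so there are at most $24\,y(U)/\rho$ steps. At the end, the max-flow min-cut theorem gives for each $v\in U-K$ a set $R_v\s U-K$ containing $v$ with
\begin{equation}\label{eq:Rv}
r(U-K-R_v,\,R_v)+u(R_v)<\rho/8 .
\end{equation}

We prove that $u(N)\le\out(N)/3$ for all $N\s U-K$, by induction on $|N|$. For nonempty $N$, apply Lemma~\ref{lem:center} to $r$ on $N$ with $\theta=\rho/2$, obtaining $S$ and $v$. We have $S\s R_v$, since otherwise $S-R_v$ would send residual capacity at least $\rho/4$ into $R_v$, contradicting~\eqref{eq:Rv}. Equation~\eqref{eq:res} for $S$ gives
\[ x(S)+r(S,\overline N)=\out(S)-r(S,N-S)\ge\rho/2 . \]
Let $N':=N-R_v$, which is disjoint from $S$. By~\eqref{eq:res} and~\eqref{eq:Rv},
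\[ \out(N')=x(N')+r(N',\overline N)+r(N',N\cap R_v)\le\out(N)-\rho/2+\rho/8 . \]
Therefore $u(N)\le u(N')+\rho/8\le\out(N')/3+\rho/8\le\out(N)/3$.

Finally, $x(N)\le\out(N)$ by~\eqref{eq:res}. So $3y(N)=x(N)+u(N)\le\frac43\out(N)$, which implies the theorem.
\end{proof}

\section{A Faster Exact Algorithm}\label{sec:exact}

In this section we prove Theorems~\ref{thm:bicut} and~\ref{thm:lin}. We first give every ordered pair of distinct vertices the weight $n^2w+1$, where $w=0$ for missing arcs. The solutions below are described by vertex partitions, and each cuts fewer than $n^2$ pairs. So an optimal partition for the new weights is optimal for the old ones. We may thus assume that all weights are positive.

\subsection{The Game Plan}

Let $\OPT$ denote the optimal value of \bicut. For pairwise disjoint sets $Z,N_1,\dots,N_k$, with every $N_i$ nonempty, let $W:=V-Z-\bigcup_iN_i$ and define
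\begin{equation}\label{eq:normal}
\cost(Z;N_1,\dots,N_k):=d(Z)+\sum_i d(N_i,V-Z-N_i)=d(V-W)+\sum_i d(V-W-N_i,N_i).
\end{equation}
Both expressions count the arcs that leave $Z$, the arcs from some $N_i$ to $W$, and the arcs between different sets $N_i$.

\begin{lemma}\label{lem:normal}
$\OPT$ is the minimum of~\eqref{eq:normal}.
\end{lemma}

\begin{proof}
Once these arcs are deleted, a vertex of $N_i$ can only reach $Z\cup N_i$, so we have a feasible solution. Conversely, take a feasible solution with vertices $t_1,\dots,t_k$. Let $Z$ be the set of vertices reachable from at least two of them, and let $N_i\ni t_i$ be the set reachable from $t_i$ only. No remaining arc leaves $Z$ or $Z\cup N_i$. So all the arcs counted in~\eqref{eq:normal} were deleted.
\end{proof}

For an ordered partition $(L,M,H)$ of $V$, whose parts may be empty, let
\[ \Theta:=d(L,M)+d(M,H)+d(L,H)=d(L)+d(M,H)=d(L\cup M)+d(L,M). \]
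Call the triple \emph{cheap} if $\Theta\le\OPT$. The heart of the algorithm is the following theorem.

\begin{theorem}[Separation]\label{thm:sep}
In time $n^{O(k)}$ we can list a family $\m P$ of $n^{O(k)}$ vertex sets with the following property. For every cheap triple $(L,M,H)$, some $P\in\m P$ is disjoint from $M$ and contains $L$ or $H$.
\end{theorem}

We prove it in \S\ref{sec:scale} and \S\ref{sec:filter}, and apply it in \S\ref{sec:finish}. We use cheapness only through two consequences of~\eqref{eq:normal}. For every $X\s V$ and all pairwise disjoint nonempty sets $N_1,\dots,N_k$,
\begin{align}
d(X)+\sum_i d(N_i,V-X-N_i)&\ge\Theta &&\text{if every }N_i\s V-X,\label{eq:S1}\\
d(X)+\sum_i d(X-N_i,N_i)&\ge\Theta &&\text{if every }N_i\s X.\label{eq:S2}
\end{align}

\subsection{The Price of a New Part}\label{sec:scale}

Fix a cheap triple. We put into $\m P$ the complement of every set of size less than $4k$, so we may assume $|M|\ge4k$. For $N\s M$, define
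\[ \out(N):=d(N,V-L-N),\qquad \inn(N):=d(V-H-N,N). \]
Let $\rho_{\out}$ be the least $\rho$ such that $M$ contains $4k$ disjoint nonempty sets, each with $\out\le\rho$. Define $\rho_{\inn}$ in the same way. Both are positive.

Reversing all arcs keeps $\OPT$ unchanged, turns our triple into the cheap triple $(H,M,L)$, and swaps these two numbers. We will construct $\m P$ for both orientations. So assume that $\rho:=\rho_{\out}\ge\rho_{\inn}$. We will separate $L$ from $M$.

Applying~\eqref{eq:S1} with $X=L$, and~\eqref{eq:S2} with $X=L\cup M$, gives
\begin{equation}\label{eq:small}
d(M,H)\le k\rho,\qquad d(L,M)\le k\rho .
\end{equation}
We now fix some objects for the analysis.
\begin{itemize}
\item Fewer than $4k$ disjoint nonempty subsets of $M$ have $\out<\rho$. By Corollary~\ref{cor:konig} in $G-L$, a set $K_0\s M$ of size less than $4k$ hits all nonempty subsets of $M$ with $\out<\rho$.
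\item Take $2k$ disjoint nonempty sets $I_1,\dots,I_{2k}\s M$ with $\inn\le\rho$. Let $J$ contain one vertex from each.
\item Among $4k$ disjoint nonempty subsets of $M$ with $\out\le\rho$, at least $2k$ avoid $J$. Form two groups of $k$ of them, and call their unions $F_1$ and $F_2$ the \emph{frames}. The \emph{seeds} of a frame consist of one vertex from each of its $k$ sets.
\end{itemize}
Each frame $F$ satisfies $d(F,V-L-F)\le k\rho$, and hence $d(L\cup F)\le d(L)+k\rho$.

The next two lemmas say that $L$ is nearly a minimum cut. The first also shows that arcs into $M$ are expensive to cut.

\begin{lemma}\label{lem:flat}
If $L\s X\s V-J$, then $d(X)\ge d(L)+\frac12d(X,M-X)-k\rho$.
\end{lemma}

\begin{proof}
Let $\Gamma:=d(X,M-X)$ and $Y:=X\cup M$. Since $V-Y\s H$, we have $d(Y)\le d(X)-\Gamma+d(M,H)$. The sets $N_j:=I_j-X$ are disjoint nonempty subsets of $Y$, and
\[ d(Y-N_j,N_j)\le d(X,N_j)+\inn(I_j)\le d(X,N_j)+\rho. \]
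The $2k$ numbers $d(X,N_j)$ sum to at most $\Gamma$, so some $k$ of them sum to at most $\Gamma/2$. Apply~\eqref{eq:S2} to $Y$ and these $k$ sets:
\[ d(X)-\Gamma+d(M,H)+\Gamma/2+k\rho\ge\Theta=d(L)+d(M,H).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:frame}
Let $S$ be the seeds of a frame $F$. If $S\s X\s V-J$, then $d(X)\ge d(L)-4k\rho$.
\end{lemma}

\begin{proof}
Let $Y:=X\cap(L\cup F)$. Lemma~\ref{lem:flat} gives $d(X\cup L\cup F)\ge d(L)-k\rho$. By submodularity,
\[ d(Y)\le d(X)+d(L\cup F)-d(X\cup L\cup F)\le d(X)+2k\rho. \]
Let $N_1,\dots,N_k$ be the sets forming $F$, and apply~\eqref{eq:S2} to $Y$ and the nonempty sets $X\cap N_i$. The arcs entering these sets from within $Y$ come from $L$ or from another $N_j$. By~\eqref{eq:small} they weigh at most $d(L,M)+\sum_j\out(N_j)\le2k\rho$. So $d(Y)\ge\Theta-2k\rho\ge d(L)-2k\rho$.
\end{proof}

\subsection{Filtering with Minimum Cuts}\label{sec:filter}

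For $P\s V$, define
\[ d_P(X):=d(X)+d(X\cap P,\,X-P). \]
This is the cut function of the digraph in which every arc from $P$ to $V-P$ is redirected to a new vertex that never belongs to $X$. A \emph{filter for $P$} is a set of the form
\[ \big\{v\in V-B:\ \min\{d_P(X): A\cup\{v\}\s X\s V-B\}<\tau\big\}, \]
where $A$ and $B$ are disjoint, $|A|\le21k$, $|B|\le126k$, and $\tau$ is real. For given $A$ and $B$ there are at most $n+1$ such sets. So all filters for $P$ can be listed in time $n^{147k+O(1)}$.

A frame makes $L$ nearly a minimum cut, but a filter seeded inside a frame cannot discard that frame. We therefore filter twice, first with $F_2$ and then with $F_1$.

\begin{lemma}\label{lem:filter}
Suppose that one of the following holds.
\begin{enumerate}
\item $P=V$, $F=F_2$ and $U=F_1$.
\item $P$ contains $L$ and avoids $F_1\cup J$, while $F=F_1$ and $U=M\cap P$.
\end{enumerate}
Then some filter for $P$ contains $L$ and avoids $U\cup J$.
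\end{lemma}

\begin{proof}
In both cases $U\s M\cap P$, and $U$ is disjoint from $F\cup J$. Also $d_P(L\cup F)\le d(L)+d(F,V-L-F)\le d(L)+k\rho$. For $N\s U$, let
\[ f(N):=\min\{d_P(X):\ L\cup F\s X\s V-J,\ X\cap U=N\}. \]
Then $f(\emptyset)\le d(L)+k\rho$.

\medskip\noindent\emph{Step 1: entering $U$ is expensive.}
We find $K\s U$ with $|K|\le124k$ such that
\begin{equation}\label{eq:gap}
f(N)\ge f(\emptyset)+\rho/4\qquad\text{for every nonempty }N\s U-K.
\end{equation}
Write $\out(N)=o(N)+z(N)$, where
\[ o(N):=d(N,U-N)+d(N,M-P),\qquad z(v):=d(v,H)+d(v,(M\cap P)-U). \]
We have $z(U)\le k\rho$. In the first case this holds because $U$ is a frame, and in the second by~\eqref{eq:small}.

Let $h(N):=f(N)-f(\emptyset)-\frac12o(N)$. The function $d_P(X)-\frac12o(X\cap U)$ arises from $d_P$ by halving some arc weights, so it is submodular. Hence $h$ is submodular.

Now take any $X$ in the definition of $f(N)$. Each arc counted by $o(N)$ goes from $X$ to $M-X$, or from $X\cap P$ to $X-P$. So Lemma~\ref{lem:flat} gives
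\[ d_P(X)\ge d(L)-k\rho+\tfrac12o(N), \]
and therefore $h\ge-2k\rho$. Theorem~\ref{thm:edmonds} gives $y\ge0$ with $y(U)\le2k\rho$ and $h(N)\ge-y(N)$. Setting $y':=z+2y$, we get $y'(U)\le5k\rho$ and
\[ f(N)-f(\emptyset)\ge\tfrac12\big(\out(N)-y'(N)\big). \]

Apply Theorem~\ref{thm:net} in $G-L$ to $U$, $K_0\cap U$ and $y'$. The resulting set $K$ has size at most $4k+120k$. Every nonempty $N\s U-K$ has $\out(N)-y'(N)\ge\out(N)/2\ge\rho/2$. This proves~\eqref{eq:gap}.

\medskip\noindent\emph{Step 2: entering $L$ is cheap.}
Let $S$ be the seeds of $F$, and let $B:=J\cup K$. For $Q\s V-B$, let
\[ g(Q):=\min\{d_P(X):\ S\cup Q\s X\s V-B\}. \]
This function is monotone. It is also submodular, as one sees by taking the union and intersection of two minimizers. Lemma~\ref{lem:frame} and $d_P\ge d$ give $g(\emptyset)\ge d(L)-4k\rho$. On the other hand, $g(L\cup F)\le f(\emptyset)\le d(L)+k\rho$.

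Start with $Q=\emptyset$, and add vertices of $L$ to $Q$ as long as one of them raises $g$ by at least $\rho/4$. This stops with $|Q|\le20k$. Afterwards $g(Q+v)<g(Q)+\rho/4$ for every $v\in L$. For $v\in U-K$, submodularity and~\eqref{eq:gap} give
\[ g(Q+v)-g(Q)\ge g(L\cup F+v)-g(L\cup F)\ge\min_{v\in N\s U-K}f(N)-f(\emptyset)\ge\rho/4 . \]
So the filter with $A=S\cup Q$, this $B$, and $\tau=g(Q)+\rho/4$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
List all sets $P_1\cap P_2$, where $P_1$ is a filter for $V$ and $P_2$ is a filter for $P_1$. Do this for $G$ and for its reverse, and add the complements of the sets of size less than $4k$. This takes time $n^{294k+O(1)}$.

The first case of Lemma~\ref{lem:filter} gives $P_1\supseteq L$ avoiding $F_1\cup J$. The second gives $P_2\supseteq L$ avoiding $M\cap P_1$. Their intersection contains $L$ and avoids $M$.
\end{proof}

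\subsection{Finishing with One Minimum Cut}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:bicut}]
Let $(Z;N_1,\dots,N_k)$ minimize~\eqref{eq:normal}. The triple $(Z,\bigcup_iN_i,W)$ is cheap. So some $P\in\m P$ avoids every $N_i$ and contains $Z$ or $W$. By~\eqref{eq:normal}, reversing the arcs swaps the roles of $Z$ and $W$. We run the algorithm on both orientations, so assume $Z\s P$.

Guess $P$ and vertices $t_i\in N_i$. Consider sets $Z'\s P$ and $N'_1,\dots,N'_k\s V-P$, where $N'_i$ contains $t_i$ and no other $t_j$. The sets $N'_i$ may overlap. Minimize
\[ \Phi:=d(Z')+\sum_i d(N'_i,V-P-N'_i)+d\Big(\bigcup_iN'_i,\ P-Z'\Big). \]
This is a minimum cut problem on one copy of $P$ and $k$ copies of $V-P$. To model an arc $uv$ in the last term, add a new vertex with infinite arcs from the $k$ copies of $u$ and an arc of weight $w(uv)$ to $v$.

For any guess, deleting the arcs that leave some $Z'\cup N'_i$ makes the $t_i$ mutually unreachable, at cost at most $\Phi$. For the correct guess, the choice $Z'=Z$ and $N'_i=N_i$ has $\Phi=\OPT$.
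\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
By ordering the strong components topologically, we see that \lin{} asks for a partition into nonempty sets $V_1,\dots,V_k$ minimizing $\sum_{i<j}d(V_i,V_j)$. Fix an optimal partition, and say that the vertices of $V_i$ have label $i$. Its cost is at most $\OPT$, because mutually unreachable vertices lie in distinct strong components.

Start with $(a_1,b_1)=(1,k)$. For $s=1,\dots,k-2$, let $L$, $M$ and $H$ consist of the vertices with labels at most $a_s$, strictly between $a_s$ and $b_s$, and at least $b_s$. This triple is cheap, so Theorem~\ref{thm:sep} gives a set $P_s$. If $L\s P_s$, set $(a_{s+1},b_{s+1}):=(a_s+1,b_s)$. Otherwise $H\s P_s$, and we set $(a_{s+1},b_{s+1}):=(a_s,b_s-1)$. Let $P_{k-1}:=V$, and note that $b_{k-1}=a_{k-1}+1$.

By induction, a vertex outside $P_1,\dots,P_{s-1}$ has its label in $[a_s,b_s]$. So if $s$ is the first index with $v\in P_s$, then the label of $v$ is $a_s$ (\emph{low}) or $b_s$ (\emph{high}). We guess the sets $P_s$, the pairs $(a_s,b_s)$, and one vertex of each $V_i$, whose label we fix. There are $n^{O(k^2)}$ guesses.

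It remains to choose the set $X$ of low vertices. Consider an arc $uv$, where $u$ has the pair $(a,b)$ and $v$ has the pair $(a',b')$. The two intervals are nested, so at most one of $a<a'$ and $b<b'$ holds.
\begin{itemize}
\item If $a<a'$, the arc is cut exactly when $u\in X$.
\item If $b<b'$, it is cut exactly when $v\notin X$.
\item Otherwise, it is cut exactly when it leaves $X$.
\end{itemize}
So one minimum cut finds the best $X$. Every labeling considered uses all $k$ labels, and the correct guess admits the optimal one.
\end{proof}

\section{An Approximation Scheme}\label{sec:ptas}

We now prove Theorem~\ref{thm:ptas}, with the original weights. The \reach{} problem asks for $k$ disjoint nonempty sets $N_i$ minimizing $\sum_id(N_i)$. In this section, $\OPT$ denotes this minimum. We can test whether $\OPT=0$ by counting sink components, so assume $\OPT>0$.

Every nonempty set contains a solid set of no larger cut value. So we may assume that the optimal sets are subtrees of the tree $T$ from Theorem~\ref{thm:tree}, which we root arbitrarily. A \emph{packing} is a family of disjoint subtrees of $T$, called its \emph{pieces}. Its cost is the sum of their cut values. Fix an optimal packing with $k$ pieces, let $R$ be its set of tops, and let $N_r$ be the piece with top $r$.

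\subsection{A Simple Case: Guessing All the Tops}

Assign each vertex to its nearest ancestor in $R$, if it has one, counting a vertex as its own ancestor. All vertices of $N_r$ are assigned to $r$. So we can guess $R$ and, for each $r\in R$, compute a minimum cut that contains $r$ and uses only vertices assigned to $r$. These sets are disjoint, and their total cut value is at most $\OPT$. This gives the exact algorithm with runtime $n^{k+O(1)}$.

\subsection{The Dynamic Program}

The approximation scheme guesses only a small set $R_0\s R$. Call a packing \emph{valid} if every vertex of $R_0$ is the top of one of its pieces. For a price $\lambda\ge0$, let $\val(\m A):=\cost(\m A)-\lambda|\m A|$. Call a valid packing \emph{$\lambda$-optimal} if it minimizes $\val$ among valid packings.

\begin{lemma}\label{lem:dp}
Given $R_0$ and $\lambda$, we can find a $\lambda$-optimal packing in polynomial time.
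\end{lemma}

\begin{proof}
Let $\varphi(v)$ be the least value of a packing inside $T_v$ whose tops include $R_0\cap T_v$. Let $\psi(v)$ be the sum of $\varphi$ over the children of $v$. If $v\notin R_0$, we may leave $v$ uncovered, for a value of $\psi(v)$. Otherwise, or alternatively, we choose a subtree $N$ with top $v$ that avoids $R_0-v$, and solve the problem in each $T_c$ hanging off $N$. The value is then
\[ d(N)-\lambda+\sum_{u\in N}\psi(u)-\sum_{u\in N-v}\varphi(u). \]
This is a cut function plus a modular function. Being a subtree with top $v$ is a system of implications from children to parents. So one minimum cut finds the best $N$.
\end{proof}

The optimal value is a concave piecewise linear function of $\lambda$, with at most $n+1$ slopes. Repeatedly evaluating it at the intersection of two known lines finds all its segments, and a packing for each, with $O(n)$ calls to Lemma~\ref{lem:dp}.

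\subsection{Important Nodes Keep the Price Low}

\begin{lemma}\label{lem:price}
For every $\delta>0$, there is $R_0\s R$ with $|R_0|\le2\,\OPT/\delta$ such that, for every $\lambda>2\delta$, each $\lambda$-optimal packing has at least $k$ pieces.
\end{lemma}

\begin{proof}
Make $R$ a forest by joining each top to its nearest proper ancestor in $R$, and give $r$ the weight $d(N_r)$. We put two kinds of nodes into $R_0$.

First, process this forest bottom-up. Whenever the remaining subtree at $r$ weighs more than $\delta$, put $r$ into $R_0$ and remove that subtree. This adds at most $\OPT/\delta$ nodes.

Second, for $r\in R$ and a set $C$ of its children in the forest, let $g_r(C)$ be the least cut value of a subtree of $T$ with top $r$ that avoids $C$. We have $0\le g_r(C)\le d(N_r)$. Grow a set $C_r$ from $\emptyset$ by adding children of $r$, as long as one of them raises $g_r$ by more than $\delta$. Put $C_r$ into $R_0$. Over all $r$, this adds at most $\OPT/\delta$ nodes.

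Call the components of the forest minus $R_0$ \emph{clusters}. Each weighs at most $\delta$. The \emph{region} of a cluster $Q$ consists of the vertices assigned to nodes of $Q$. It is a subtree of $T$, with top $r_Q$ say, and it contains $N_r$ for all $r\in Q$.

Suppose a $\lambda$-optimal packing $\m B$ has fewer than $k$ pieces. Call a piece of $\m B$ \emph{stray} if its top lies neither in $R_0$ nor in a region. Since $\m B$ is valid, a piece whose top lies in a region stays inside that region. At most one other piece meets the region of $Q$, because such a piece contains $r_Q$. This piece is either stray, or its top is the parent of $r_Q$ in the forest, which lies in $R_0$.

Let $a(Q)$ be $|Q|$ minus the number of tops of $\m B$ in the region of $Q$. Then
\[ \sum_Q a(Q)-\#\{\text{stray pieces}\}=k-|\m B|>0. \]
To \emph{restore} $Q$, we replace the pieces of $\m B$ that have tops in its region by the pieces $N_r$, $r\in Q$. This gains $a(Q)$ pieces and raises the cost by at most $\delta$. There are two cases.

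\medskip\noindent\emph{Case 1: some $Q$ with $a(Q)\ge1$ has a region that meets no stray piece.}
Restore $Q$. If a piece $N$ with top $r\in R_0$ meets the region, replace it by $N\cap N'$, where $N'$ attains $g_r(C_r+r_Q)$. The new piece has top $r$ and avoids the region. The set $N\cup N'$ is a subtree with top $r$ that avoids $C_r$. So by submodularity,
\[ d(N\cap N')\le d(N)+g_r(C_r+r_Q)-g_r(C_r)\le d(N)+\delta. \]

\medskip\noindent\emph{Case 2: the region of every $Q$ with $a(Q)\ge1$ meets a stray piece.}
By the count above, some stray piece meets the regions of clusters whose positive values $a(Q)$ sum to at least $2$. At most two of these clusters already reach that sum. Restore them, and delete the stray piece.

\medskip
In both cases we get a valid packing with more pieces, whose cost is larger by at most $2\delta<\lambda$. This contradicts the $\lambda$-optimality of $\m B$.
\end{proof}

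\subsection{Balanced Separators}

We now splice two $\lambda$-optimal packings. The next lemma adapts the balanced separator lemma of~\cite{GLL} to signed weights and unbounded degrees.

\begin{lemma}\label{lem:balanced}
Let $\omega$ assign a weight in $\{-1,0,1\}$ to each vertex of a rooted tree, and let $p\ge1$ be an integer that is at most the total weight. In polynomial time we can find a set $D$ with $\omega(D)=p$, and at most $1+\log_2p$ \emph{portal} vertices, such that every tree edge leaving $D$ is incident to a portal.
\end{lemma}

\begin{proof}
Let $v$ be a deepest vertex with $\omega(T_v)\ge p$, and make it a portal. The subtrees at its children each weigh at most $p-1$, and together weigh at least $p-1$. If $p=1$, then $\omega(v)=1$, and we take $D=\{v\}$.

If $p\ge2$, some of these subtrees have total weight $p'\in[p/2,\,p-1]$. Indeed, take one of weight at least $p/2$ if there is one, and otherwise collect positive ones until the total reaches $p/2$. Put them into $D$, delete them from the tree, and recurse with $p-p'\le p/2$.
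\end{proof}

\begin{lemma}\label{lem:splice}
Let $\m A$ and $\m B$ be $\lambda$-optimal, with $|\m A|=k-j<k\le|\m B|$. In polynomial time we can find a packing with at least $k$ pieces and cost at most $\cost(\m A)+\lambda j+O(\lambda\log(j+1))$.
\end{lemma}

\begin{proof}
Let $b$ be the least positive integer with $b\ge1+\log_2(j+4b)$, and let $p:=j+4b$. Then $b=O(\log(j+1))$. If $|\m B|-|\m A|<p$, return $\m B$, whose cost is $\cost(\m A)+\lambda(|\m B|-|\m A|)$.

Otherwise, let $\omega$ be the indicator of the tops of $\m B$ minus the indicator of the tops of $\m A$. Lemma~\ref{lem:balanced} gives a set $D$ with $\omega(D)=p$ and at most $b$ portals. Each $r\in R_0$ is the top of one piece in $\m A$ and one in $\m B$. Call these two pieces \emph{partners}. Drop from both packings every piece that contains a portal, along with its partner if it has one. At most $4b$ pieces are dropped. Each surviving piece lies inside $D$ or outside $D$.

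Let $\m C$ consist of the surviving pieces of $\m B$ inside $D$ and of $\m A$ outside $D$. Then
\[ k=|\m A|+p-4b\le|\m C|\le|\m A|+p. \]
Let $\m C'$ consist of the other surviving pieces, together with the intersection of each dropped pair of partners. This is a valid packing, so $\val(\m C')\ge\val(\m B)$.

The intersection of two partners costs at most the sum of their costs, by submodularity. Hence $\cost(\m C)+\cost(\m C')\le\cost(\m A)+\cost(\m B)$. Also $|\m C|+|\m C'|\ge|\m A|+|\m B|-4b$. So $\val(\m C)\le\val(\m A)+4b\lambda$, and
\[ \cost(\m C)\le\cost(\m A)+\lambda p+4b\lambda=\cost(\m A)+\lambda j+8b\lambda.\qedhere \]
\end{proof}

\subsection{The Analysis}

Let $\eta\in(0,1/4]$ be a parameter. The algorithm tries every set $R_0$ of at most $2/\eta$ vertices. For each, it finds the least $\lambda\ge0$ at which some $\lambda$-optimal packing $\m B$ has at least $k$ pieces. If $\lambda=0$, it records $\m B$. Otherwise $\lambda$ is a breakpoint, so some $\lambda$-optimal packing $\m A$ has $k-j<k$ pieces, and the algorithm records the packing from Lemma~\ref{lem:splice}. It returns any $k$ pieces of the cheapest packing recorded.

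Consider the set $R_0$ from Lemma~\ref{lem:price} with $\delta=\eta\,\OPT$. Then $\lambda\le2\eta\,\OPT$, and the optimal packing is valid. If $\lambda=0$, then $\cost(\m B)\le\OPT$. Otherwise, comparing $\m A$ with the optimal packing gives $\cost(\m A)+\lambda j\le\OPT$. In particular $\lambda\le\OPT/j$. So the recorded cost exceeds $\OPT$ by at most
\[ O\big(\min\{2\eta,1/j\}\cdot\log(j+1)\big)\cdot\OPT=O\big(\eta\log(1/\eta)\big)\cdot\OPT. \]
Setting $\eta$ to a small constant times $\e/\log(1/\e)$ proves Theorem~\ref{thm:ptas}.

\appendix
\section{Lower Bounds}

We prove Claim~\ref{clm:lb} by reductions from \textsc{Min $k$-Union}. Given sets $S_1,\dots,S_m$ over a universe $\Omega$, with $m>k$, this problem asks for the least size $\mu$ of a union of $k$ of them. Both constructions have a vertex $u_i$ for each set and a vertex for each element. An \emph{infinite} arc has a polynomially bounded weight that exceeds the optimum.

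\paragraph{The reduction to \bicut.}
Add vertices $z$ and $t$, with infinite arcs from every other vertex to $z$, and from $t$ to every other vertex. Add infinite arcs $u_i\to e$ for $e\in S_i$. With $B:=|\Omega|+1$, add arcs $z\to e$ of weight $B$ and $e\to t$ of weight $B+1$ for each element $e$.

Given $k$ sets with a union of size $\mu$, cut $e\to t$ for $e$ in the union and $z\to e$ for all other $e$. The corresponding vertices $u_i$ become mutually unreachable, at cost $B|\Omega|+\mu$.

Conversely, in an optimal solution every chosen vertex reaches $z$ and none reaches $t$. So neither $z$ nor $t$ is chosen, and each path $z\to e\to t$ is cut. Choosing an element would force both of its arcs to be cut, for a total of at least $B|\Omega|+B$, which is too much. So the chosen vertices are $k$ of the $u_i$, and $e\to t$ is cut for each $e$ in the union of their sets. The optimum is therefore $B|\Omega|+\mu$.

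\paragraph{The reduction to \reach.}
Add a vertex $r$, and fix a positive integer $C$. Add arcs $u_i\to r$ of weight $C$, and arcs $r\to e$ of weight $1$. Add infinite arcs $e\to r$, and $e\to u_i$ for $e\in S_i$. We ask for $k+1$ disjoint sets.

A set of finite cut value that avoids $r$ consists of vertices $u_i$, and so costs at least $C$. If one of the sets contains $r$, it avoids at least $k$ of the $u_i$. It then avoids all their elements, and costs at least $\mu$. Both bounds can be attained, so the optimum is $\min\{(k+1)C,\ kC+\mu\}$.

\paragraph{Consequences.}
Take a \textsc{Clique} instance on $\nu$ vertices. For each vertex, let its set consist of its incident edges, padded with private elements to size $\nu$. Then $\mu=k\nu-\binom k2$ exactly when there is a $k$-clique. Under ETH, $k$\textsc{-Clique} has no $f(k)\,\nu^{o(k)}$-time algorithm~\cite{CHKX}. Using $C=|\Omega|+1$ in the second reduction, we get both exact lower bounds.

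For the remaining statements, let the sets be the edges of the graph, viewed as pairs of vertices. Take $k=\binom s2$ and $C=s+1$. The optimum of the second reduction is $kC+s$ if there is an $s$-clique, and at least $kC+s+1$ otherwise. This proves NP-hardness. It also shows that a $(1+\e)$-approximation with $\e=1/(kC+s+1)$ decides $s$\textsc{-Clique}. Since this $\e$ depends only on $s$, a runtime of $f(\e)\,n^{O(1)}$ would imply $\mathrm{FPT}=\mathrm{W}[1]$. \qed

\end{document}
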